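\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]

\def\pc{^\mathrm{pc}}
\def\qc{^\mathrm{qc}}
\def\rc{^\mathrm{rc}}
\def\R{\mathbb{R}}
\def\dist{\mathrm{dist}}
\def\diag{\mathrm{diag}}
\def\SO{\mathrm{SO}}
\def\Id{\mathrm{Id}}
\def\Wt{\widetilde W}

\title[A short proof of a two-well relaxation formula]
{A short proof of the relaxation formula for a two-well energy in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{49J45, 74N15, 74B20}
\keywords{two-well problem, quasiconvexity, polyconvexity, relaxation}

\begin{document}

\begin{abstract}
Conti and Dolzmann determined the quasiconvex envelope of the squared distance
from two martensitic wells in the plane, augmented by a convex, possibly
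infinite, function of the determinant. We give a short and self-contained proof
of their theorem. It rests on the observation that the unrelaxed energy is
already a convex function of the determinant and of two squared stretches. The
relaxed energy is a partial minimum of this function, and hence polyconvex.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

In the variational theory of martensitic phase
transformations~\cite{BallJames87,BallJames92,ChipotKinderlehrer88} the stored
energy is minimal on several copies of the rotation group, and deformations can
lower their energy by mixing these wells on a fine scale. The effective energy
of such mixtures is described by the quasiconvex
envelope~\cite{Morrey1952,Dacorogna2008}, for which few explicit formulas are
available. For two wells, the geometrically linear problem was solved
in~\cite{Kohn1991,Pipkin1991}, and quasiconvex hulls of the wells were found in
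the nonlinear setting in~\cite{BallJames92,Sverak1993}.

Conti and Dolzmann~\cite{ContiDolzmann2014} computed the entire envelope for the
frame-indifferent density
\begin{equation}\label{Wformula}
W(F)=\dist^2(F,K)+\theta(\det F)\,,\qquad F\in\R^{2\times2}\,,
\end{equation}
a planar model of the cubic to tetragonal transformation. The distance is the
Euclidean one, and
\begin{equation}\label{Kformula}
K=\SO(2)U_1\cup\SO(2)U_2\,,\qquad
U_1=\diag(\lambda,1/\lambda)\,,\quad U_2=\diag(1/\lambda,\lambda)\,.
\end{equation}
Their formula uses the orthonormal vectors $v=(e_1+e_2)/\sqrt2$ and
$w=(e_1-e_2)/\sqrt2$ and the coordinates
\begin{equation*}
x(F)=|Fv|\,,\quad y(F)=|Fw|\,,\quad d(F)=\det F\,,
\end{equation*}
which range over the set
$\overline O=\{(x,y,d)\in\R^3:\ x,y\ge0,\ xy\ge|d|\}$.

Most of the work in~\cite{ContiDolzmann2014} goes into showing that this formula
is polyconvex. The authors locate the region in which the energy has a positive
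semidefinite Hessian and is nondecreasing in $x$ and $y$, study its boundary, and assemble a
convex function from four pieces. We are not aware of any other proof.

In this note we show that all of this can be avoided by working with
$(x^2,y^2,d)$ in place of $(x,y,d)$. The nonconvex set $\overline O$ then
becomes a convex cone, and the unrelaxed energy is convex on the whole cone.
Polyconvexity follows without computing any derivative. The model for this
argument is the formula of Pipkin~\cite{Pipkin1994} and of Le~Dret and
Raoult~\cite{LeDretRaoult1995} for energies which are convex in $F^TF$, although
$W$ does not belong to that class; see Section~\ref{secpipkin}.

\begin{theorem}[Conti and Dolzmann~\cite{ContiDolzmann2014}]\label{maintheorem}
Suppose that $\lambda>1$ and that $\theta:\R\to[0,\infty]$ is convex and lower
semicontinuous, and let $W$ be as in \eqref{Wformula} and \eqref{Kformula}. Put
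$L=|U_1|^2=\lambda^2+\lambda^{-2}$, $M=\lambda^2-\lambda^{-2}$ and, for
$(x,y,d)\in\overline O$,
\begin{align*}
A(x,y,d)&=\frac L2(x^2+y^2)+M\sqrt{x^2y^2-d^2}+2d\,,\\
g(x,y,d)&=x^2+y^2+L-2\sqrt{A(x,y,d)}\,,\\
h(x,y,d)&=\min_{\xi\ge x,\ \eta\ge y}g(\xi,\eta,d)\,.
\end{align*}
Then, for every $F\in\R^{2\times2}$,
\begin{equation}\label{Wqcformula}
W\rc(F)=W\qc(F)=W\pc(F)=h\bigl(x(F),y(F),d(F)\bigr)+\theta(\det F)\,.
\end{equation}
\end{theorem}

\noindent Remarks.
\begin{enumerate}
\item No growth condition is imposed on $\theta$. In particular the constraints
$\det F=1$ and $\det F>0$ are covered. The relaxation of the integral functional
under such constraints is treated in~\cite{ContiDolzmann2015}.
\item The new part of the proof is Step~2. The computation in Step~1 and the
laminates in Step~3 are those of~\cite{ContiDolzmann2014}. Step~4 uses the idea
of M\"uller and \v{S}ver\'ak~\cite{MuellerSverak1999} of producing
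volume-preserving laminates by a divergence-free flow. All of these steps are
carried out in full.
\end{enumerate}

We use the same definitions as~\cite{ContiDolzmann2014}. Let
$f:\R^{2\times2}\to\R\cup\{\infty\}$ and $\Omega=(0,1)^2$. Then $f$ is rank-one
convex if it is convex on every line with a direction of rank one. It is
quasiconvex if $f(F)\le\int_\Omega f(F+D\varphi)\,dz$ for all $F$ and all
$\varphi\in W^{1,\infty}_0(\Omega;\R^2)$. It is polyconvex if it is a convex and
lower semicontinuous function of $(F,\det F)\in\R^5$. By Jensen's inequality the
last property implies the other two~\cite{Dacorogna2008}. The envelopes $W\rc$,
$W\qc$, $W\pc$ are the largest minorants of $W$ in the three classes. We write
$B:C=\sum_{i,j}B_{ij}C_{ij}$, $|B|^2=B:B$ and $(a\otimes b)z=(b\cdot z)a$.

\section{Proof}

Denote the last expression in \eqref{Wqcformula} by $\Wt(F)$. In Steps~1 and~2 we
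show that $\Wt$ is a polyconvex minorant of $W$, so that it competes in the
definition of each envelope. In Steps~3 and~4 we show that every rank-one convex
or quasiconvex minorant of $W$ lies below $\Wt$. Together these facts prove the
theorem.

\medskip

\textit{Step~1: $\Wt\le W$.} If $Q$ is the rotation by the angle $\alpha$, then
$B:Q=(B_{11}+B_{22})\cos\alpha+(B_{21}-B_{12})\sin\alpha$, and the maximum over
$\alpha$ equals $\sqrt{|B|^2+2\det B}$. With $B=FU_i$ we get
\begin{equation*}
\dist^2(F,K)=|F|^2+L-2\max_{i=1,2}\sqrt{|FU_i|^2+2\det F}\,.
\end{equation*}
Write $(x,y,d)$ for the coordinates of $F$. Then $|F|^2=x^2+y^2$, and since
$e_{1,2}=(v\pm w)/\sqrt2$,
\begin{equation*}
|FU_{1,2}|^2=\frac L2(x^2+y^2)\pm M\,Fv\cdot Fw\,.
\end{equation*}
Lagrange's identity gives $|Fv\cdot Fw|=\sqrt{x^2y^2-d^2}$. Therefore
\begin{equation}\label{Wg}
W(F)=g\bigl(x(F),y(F),d(F)\bigr)+\theta(\det F)\,,
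\end{equation}
and $\Wt\le W$ because $h\le g$.

\medskip

\textit{Step~2: $\Wt$ is polyconvex.} On
$\Gamma=\{(X,Y,d):\ X,Y\ge0,\ XY\ge d^2\}$ define
\begin{equation*}
G(X,Y,d)=g(\sqrt X,\sqrt Y,d)
=X+Y+L-2\Bigl(\frac L2(X+Y)+M\sqrt{XY-d^2}+2d\Bigr)^{1/2}.
\end{equation*}
The key point is that \emph{$G$ is convex}. Indeed, the set
\begin{equation*}
\bigl\{(X,Y,d,r):\ X,Y\ge0,\ d^2+r^2\le XY\bigr\}
=\bigl\{(X,Y,d,r):\ |(X-Y,2d,2r)|\le X+Y\bigr\}
\end{equation*}
is convex. Hence $\Gamma$ is convex, and the largest admissible value of $r$,
namely $\sqrt{XY-d^2}$, is a concave function on $\Gamma$. (This is Minkowski's
determinant inequality for $2\times2$ matrices.) Since $M\ge0$, the expression
in the large parentheses is concave. It is nonnegative because $L\ge2$ and
$X+Y\ge2|d|$. Its square root is then concave as well, and $G$ is convex.

For $F\in\R^{2\times2}$ and an arbitrary $d\in\R$ let
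\begin{equation}\label{Hdef}
H(F,d)=\min\bigl\{G(X,Y,d):\ X\ge|Fv|^2,\ Y\ge|Fw|^2,\ (X,Y,d)\in\Gamma\bigr\}\,.
\end{equation}
The minimum exists, since the admissible set is closed and nonempty, $G$ is
continuous, and $G\ge X+Y-c\sqrt{X+Y}$ for some constant $c$. The constraints
in \eqref{Hdef} define a convex set of quadruples $(F,d,X,Y)$. Thus $H$ is
obtained by minimizing a convex function over some of its variables, and is
convex. Being finite on $\R^5$, it is also continuous. If $d=\det F$, then the
first two constraints imply the third, so that $H(F,\det F)=h(x(F),y(F),d(F))$.
Consequently $\Wt(F)=H(F,\det F)+\theta(\det F)$ is polyconvex.

\medskip

\textit{Step~3: The upper bound by lamination.} Let $f\le W$ be rank-one convex
or quasiconvex. To prove $f(F)\le\Wt(F)$ we may assume that $\theta(d)<\infty$,
where $(x,y,d)$ are the coordinates of $F$. Let $\eta>y$. If $Fv\ne0$ we set
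$a=Fv$, and if $Fv=0$ we choose $a\ne0$ such that $\R a$ contains the range of
$F$. The matrices $F_t=F+t\,a\otimes w$ satisfy
\begin{equation*}
F_tv=Fv\,,\qquad F_tw=Fw+ta\,,\qquad \det F_t=d\,.
\end{equation*}
Hence there are $t_-<0<t_+$ for which both $F_{t_-}$ and $F_{t_+}$ have the
coordinates $(x,\eta,d)$. We claim that
\begin{equation}\label{split}
f(F)\le\max\bigl\{f(F_{t_-}),f(F_{t_+})\bigr\}\,.
\end{equation}
For rank-one convex $f$ this is immediate; for quasiconvex $f$ it is proved in
Step~4.

By \eqref{split} we can raise the coordinate $y$ to any larger value, keeping
the other two fixed, without decreasing $f$. Exchanging $v$ and $w$, we can then
do the same with $x$. For any $\xi\ge x$ and $\eta\ge y$ this produces a matrix
$F'$ with coordinates $(\xi,\eta,d)$ such that, by \eqref{Wg},
\begin{equation*}
f(F)\le f(F')\le W(F')=g(\xi,\eta,d)+\theta(d)\,.
\end{equation*}
Minimizing over $\xi$ and $\eta$ gives $f(F)\le\Wt(F)$.

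\medskip

\textit{Step~4: Proof of \eqref{split} for quasiconvex $f$.} Since $f$ may be
infinite off $\{\det=d\}$, we need test functions which preserve the
determinant exactly. Let $T=\max|t_\pm|$ and $\delta\in(0,1/2)$. Mollify a
$1$-periodic step function with values $t_\pm$ and mean zero, and integrate
twice. This gives a smooth $1$-periodic function $\gamma$ with $|\gamma''|\le T$
and $\gamma''\in\{t_-,t_+\}$ outside a set of measure at most $\delta$ per
period. Choose $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on an open set
$V\supset[\delta,1-\delta]^2$, and put
\begin{equation*}
\psi(z)=k^{-2}\chi(z)\,\gamma(k\,z\cdot w)\,,\qquad
b=(\partial_w\psi)\,v-(\partial_v\psi)\,w\,.
\end{equation*}
The field $b$ is divergence free, has compact support in $\Omega$, and satisfies
$|Db|\le T+1$ for large $k$. Its time-one flow $\Phi$ is therefore the identity
near $\partial\Omega$, and Liouville's formula and Gronwall's inequality give
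\begin{equation*}
\det D\Phi=1\,,\qquad |D\Phi|\le\sqrt2\,e^{T+1}\,.
\end{equation*}
In $V$ we have $b(z)=k^{-1}\gamma'(k\,z\cdot w)\,v$, which is of order $1/k$ and
constant along lines parallel to $v$. For large $k$ it follows that
$\Phi(z)=z+k^{-1}\gamma'(k\,z\cdot w)\,v$ on $[\delta,1-\delta]^2$. Hence
$D\Phi=\Id+t_\pm\,v\otimes w$ outside a set $E\subset\Omega$ with
$|E|\le6\delta$. Here $4\delta$ accounts for the boundary layer and $2\delta$ for
the strips in which $\gamma''(k\,z\cdot w)\notin\{t_-,t_+\}$.

Define $\varphi\in C_c^\infty(\Omega;\R^2)$ by
\begin{equation*}
\varphi(z)=F\bigl(\Phi(z)-z\bigr)\quad\text{if }Fv\ne0\,,\qquad
\varphi(z)=\bigl((\Phi(z)-z)\cdot v\bigr)\,a\quad\text{if }Fv=0\,.
\end{equation*}
In the first case $F+D\varphi=FD\Phi$, and in the second the range of
$F+D\varphi$ lies in $\R a$. In both cases $F+D\varphi$ has determinant $d$, is
bounded independently of $\delta$, and equals $F_{t_-}$ or $F_{t_+}$ outside
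$E$. Let $m$ be the right-hand side of \eqref{split}. Since $f\le W$ and
$\theta(d)<\infty$, the number $m$ is finite, and $f(F+D\varphi)\le m+C$ in
$\Omega$ with $C\ge0$ independent of $\delta$. Quasiconvexity yields
$f(F)\le m+6C\delta$, and \eqref{split} follows as $\delta\to0$. This finishes
the proof of Theorem~\ref{maintheorem}.\qed

\section{Discussion}

\subsection{Comparison with the original proof}
Step~2 replaces the following parts of~\cite{ContiDolzmann2014}: the computation
of $D^2g$ and of its sign, the construction of the phase boundary by the
implicit function theorem, the separate proof that this boundary is monotone,
the definition of an extension of $h$ on four regions, and the verification that
the pieces form a convex $C^1$ function. That analysis also yields the phase
diagram, which is not part of the theorem and which we do not derive again. In
our argument it is never necessary to know where the minimum in \eqref{Hdef} is
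attained.

Step~4 replaces the appeal in~\cite{ContiDolzmann2014} to Conti's
theorem~\cite{Conti2008} that a quasiconvex function which is finite on
$\{\det=1\}$ is rank-one convex there. A smooth flow suffices here because $W$
bounds $f$ from above on the exceptional set. As in~\cite{ContiDolzmann2014},
the degenerate case is handled by a scalar test function.

\subsection{Energies which are convex in the strain}\label{secpipkin}
If an energy has the form $S(F^TF)$ with $S$ convex, then its relaxation is the
infimum of $S(F^TF+P)$ over all positive semidefinite matrices
$P$~\cite{Pipkin1994,LeDretRaoult1995}; see~\cite{HenrionEtAl2026} for a recent
application. This result does not apply to the two-well energy, since
$\dist(F,K)$ vanishes if $F=U_1$ or $F=U_2$, but not if
$F^TF=(U_1^2+U_2^2)/2$. Step~2 can be read as follows. We write $F^TF$ in the
basis $v,w$ and replace its off-diagonal entry $Fv\cdot Fw$ by $\det F$. The
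resulting matrix
\begin{equation*}
\begin{pmatrix}|Fv|^2&\det F\\ \det F&|Fw|^2\end{pmatrix}
\end{equation*}
is again positive semidefinite, and it takes the same value on both wells. The
energy is a convex function of this matrix, and the relaxation is obtained by
minimizing over positive semidefinite \emph{diagonal} increments.

\subsection{Other energies}
Apart from \eqref{Wg}, Steps~2--4 use only that $G:\Gamma\to\R$ is continuous
and convex and tends to infinity as $X+Y\to\infty$. For every such $G$, the
three envelopes of $G(|Fv|^2,|Fw|^2,\det F)+\theta(\det F)$ are therefore equal
to $H(F,\det F)+\theta(\det F)$, with $H$ as in \eqref{Hdef}. For example, the
function $G$ of Step~2 is nonnegative, because each of its values is of the form
$\dist^2(F,K)$. Hence $G^{p/2}$ has the same three properties for $p\ge2$, and
the envelopes of $\dist^p(F,K)+\theta(\det F)$ all equal
$h^{p/2}(x(F),y(F),d(F))+\theta(\det F)$.

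\end{document}
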